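\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\def\bA{\mathbb{A}}\def\bC{\mathbb{C}}\def\bP{\mathbb{P}}
\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}\def\cW{\mathcal{W}}\def\cX{\mathcal{X}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\Bl}{Bl}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\wt}{wt}
\newcommand{\Inc}{\mathsf{Inc}}\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Tev}{\mathsf{Tev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
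\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Inverse collineations and Tevelev degrees]{Inverse collineations and geometric Tevelev degrees of $\Bl_{\bP^s}(\bP^r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the blow-up of $\bP^r$ along a linear space $\bP^s$. We give a closed formula for the number of maps from a general pointed curve to $X$ taking $n\ge r+1$ marked points to general points, in every genus and curve class. Earlier formulas were confined to genus zero, or to $s=0$ and large degree. We also settle the conjecture of Cela and Lian that these numbers are computed by their space of complete quasimaps. The conjecture holds for $s=0$, fails for the blow-up of $\bP^3$ along a line, and holds for all $r,s$ after one further modification of the space.
\end{abstract}

\maketitle

\section{Introduction}

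\subsection{New results}

Fix $0\le s\le r-2$ and let $X=\Bl_{\bP^s}(\bP^r)$. A map to $X$ has class $(d,k)$ if it has degree $d$ in $\bP^r$ and intersection number $k$ with the exceptional divisor. We assume $d\ge k\ge0$, and write
\[
a=r-s,\qquad b=s+1,\qquad e=d-k.
\]
Our main result is the following count.

\begin{thm}\label{thm:main}
Let $(C,p_1,\ldots,p_n)$ be a general pointed curve of genus $g$, and let $x_1,\ldots,x_n\in X$ be general. Assume that $n\ge r+1$ and
\begin{equation}\label{eq:dim}
ae+bd+k=r(n+g-1).
\end{equation}
Then the scheme of maps $f:C\to X$ of class $(d,k)$ with $f(p_i)=x_i$ for all $i$ is finite, of length
\[
\frac{1}{a!\,b!}\left[\zeta^{k-g}\prod_{i=1}^a u_i^{e-g}\prod_{j=1}^b v_j^{d-g}\right]\Delta\cdot\Gamma_n\cdot\Theta^g.
\]
\end{thm}

The bracket extracts a coefficient from a Laurent polynomial in $u_1,\ldots,u_a,v_1,\ldots,v_b,\zeta$. With $\sigma_1=\sum_i u_i^{-1}$ and $\sigma_2=\sum_j v_j^{-1}$, two of the factors are
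\[
\Delta=\prod_{i\ne i'}(u_i-u_{i'})\prod_{j\ne j'}(v_j-v_{j'})\prod_{i,j}(v_j-u_i-\zeta),
\qquad
\Theta=\sigma_1\sigma_2+\frac{\sigma_1+\sigma_2}{\zeta}.
\]
For the third, put $A(h)=\prod_i(h+u_i)$ and $B(h)=\prod_j(h+v_j)$, and let
\[
A^\flat=\frac{A(h_1)-A(0)}{h_1},\qquad B^\flat=\frac{B(h_2)-B(0)}{h_2},\qquad
\Phi=A^\flat\bigl(B(h_2)+\zeta B^\flat\bigr)+A(0)B^\flat.
\]
Then $\Gamma_n$ is the polynomial
\[
\Gamma_n=[h_1^{-1}][h_2^{-1}]\ \frac{\Phi^n}{A(h_1)^a\,B(h_2)^{r+1}\,(h_2-h_1+\zeta)},
\]
where one expands first at $h_2=\infty$ and then at $h_1=\infty$.

The geometric Tevelev degree $\Tev^X_{g,n,(d,k)}$ is defined when the scheme in Theorem \ref{thm:main} is reduced, which is automatic for $n\ge g+1$. The theorem therefore computes every geometric Tevelev degree of $X$ with $n\ge r+1$. We do not address whether the scheme can be non-reduced when $n\le g$.

Cela and Lian \cite{CL3} constructed a space $\widetilde Q$ of \emph{complete quasimaps} to $X$, and conjectured that the Tevelev degrees are intersection numbers on it. Their statement is recalled as Conjecture \ref{conj} below.

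\begin{thm}\label{thm:conj}
\leavevmode
\begin{enumerate}[(a)]
\item Conjecture \ref{conj} is true for $s=0$ and every $r$.
\item It is false for $X=\Bl_{\bP^1}(\bP^3)$. For $(g,n,d,k)=(2,5,5,2)$, the Tevelev degree is $24$ and the intersection number on $\widetilde Q$ is $36$.
\item For all $r,s$, it becomes true when $\widetilde Q$ is replaced by the closure of the graph of the inversion map of \S\ref{sec:cq}. This modification does not depend on the points $p_i,x_i$.
\end{enumerate}
\end{thm}

\subsection{Tevelev degrees}

For a smooth projective variety $X$ and a curve class $\beta$, consider
\[
\cM_{g,n}(X,\beta)\to\cM_{g,n}\times X^n.
\]
Suppose that the expected relative dimension is zero; for our $X$, this is \eqref{eq:dim}. If the general fiber is finite and reduced, its cardinality is the \emph{geometric Tevelev degree} $\Tev^X_{g,n,\beta}$ \cite{CPS,LP}. Lian and Pandharipande \cite{LP} showed that this hypothesis holds whenever $n\ge g+1$.

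The virtual analogues of these numbers are determined by quantum cohomology \cite{BDW,BP}. They include contributions from maps with singular domain, and can differ from the geometric degrees when the degree is small compared to the genus. For $\bP^r$, the geometric degrees were found for $r=1$ and in large degree in \cite{CPS,FL}, and in general by Lian \cite{L}, using complete collineations.

\subsection{Tevelev degrees of $\Bl_{\bP^s}(\bP^r)$}

A map to $X$ amounts to a curve in $\bP^r$ with a $k$-secant $s$-plane. Farkas \cite{Fa} proved that such secant planes to a general curve move in the expected dimension, and Cela and Lian \cite{CL5} determined when they exist. For counts in genus zero, see \cite{CL1,LS,CL4}. In positive genus, the following is known.

\begin{thm}[\cite{CL1}]
Assume \eqref{eq:dim}, that $s=0$, and that $n-d\ge g+1$ and $d-k\ge2g$. Then
\[
\Tev^X_{g,n,(d,k)}=\sum_{m=0}^g(2r)^{g-m}(1-r)^m\binom gm\binom{n-d+g-m-1}{k}.
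\]
\end{thm}

To reach the remaining curve classes, Cela and Lian proposed the following. A map to $X$ is \emph{non-degenerate} if its image spans $\bP^r$. Let $\Inc(p,x)\subset\widetilde Q$ be the closure of the locus of non-degenerate maps with $f(p)=x$.

\begin{conj}[{\cite[\S1.2]{CL3}}]\label{conj}
If $n\ge r+1$, then $\Tev^X_{g,n,(d,k)}=\int_{\widetilde Q}[\Inc(p,x)]^n$.
\end{conj}

They proved this for $r=2$, and left the evaluation of the integral open.

\begin{ex}
For $X=\Bl_q(\bP^2)$ and $n=4$, we have
\[
\Gamma_4=(u_1+u_2)(u_1+u_2+2v_1+6\zeta)+2u_1u_2.
\]
For $(g,d,k)=(0,2,0),(1,3,1),(2,4,2),(3,4,0)$, Theorem \ref{thm:main} gives $1,4,0,1$. The third count vanishes because the only pencil of degree $2$ in genus $2$ cannot take four general values at the $p_i$. The fourth counts the canonical embedding.
\end{ex}

\subsection{Inverse collineations}

A non-degenerate map to $X$ consists of a linear series $W$ with a secant divisor, together with an isomorphism $\phi:H^0(\bP^r,\cO(1))\to W$. As in \cite{L,CL3}, we keep the linear series as part of the data and compactify the choice of isomorphism. However, we compactify the \emph{inverse} $\psi=\phi^{-1}$. The result is a tower of two projective bundles over the space of secant series, and no blow-up turns out to be necessary.

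In effect, we parametrize the $\operatorname{Aut}(X)$-orbit of $(x_1,\ldots,x_n)$ by a space of matrices. See \cite{AF,LPST} for the classes of such orbit closures in products of projective spaces.

\subsection{Transversality}

Most of the work lies in showing that the incidence conditions have no solutions on the boundary. As in \cite{EH1,FL,L}, we specialize to a rational curve with $g$ cusps. The moving secant divisor then causes two difficulties.

First, it can collide with the cusps. We prove in \S\ref{sec:cusps} that the cusps nevertheless impose the expected number $rg$ of conditions, measured in a two-step flag variety. Forcing the points of the secant divisor together is an idea of Farkas \cite{Fa}. To keep track of the flag, we combine it with a variant of an inequality of Diaconis and Graham \cite{DG} on permutations.

Second, the secant divisor can be in special position with respect to $p_1+\cdots+p_n$. In \S\ref{sec:zero}, we describe the point conditions by torus orbits in Grassmannians, as in \cite{L}. The Euclidean algorithm then shows that the excess caused by a special divisor is at most the codimension of the locus of such divisors.

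\subsection{Outline}

Notation is collected in \S\ref{sec:prelim}. In \S\ref{sec:inverse}, we construct the compactification and deduce Theorem \ref{thm:main} from a transversality statement, Theorem \ref{thm:trans}. That statement is proved in \S\ref{sec:cusps} and \S\ref{sec:zero}. Theorem \ref{thm:conj} is proved in \S\ref{sec:cq}.

\subsection{Conventions}
\begin{itemize}
\item The ground field is $\bC$, and projective bundles parametrize lines.
\item $V=H^0(\bP^r,\cO(1))$, and $V_1\subset V$ is the $a$-dimensional space of forms vanishing on $\bP^s$. A point $x_i\notin\bP^s$ is represented by a functional $\xi_i\in V^\vee$.
\item $\alpha=a^2+ab+b^2-1$ is the dimension of $\operatorname{Aut}(X)$.
\item For a finite set $S$ of integers, $\Sigma S$ is the sum of its elements. For sets of equal size, $S\le S'$ means termwise inequality after sorting.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

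\subsection{Degrees and orders}

For a subspace $T\subset\bC[t]$, let $\deg T$ and $\ord T$ be the sets of degrees and of vanishing orders at $0$ of its non-zero elements. If $T$ is finite-dimensional, then it has a basis with distinct degrees and distinct orders, because any two flags have a common adapted basis.

Let $S_1\subset S$ be sets of $a$ and $a+b$ non-negative integers, and put $S_2=S\setminus S_1$. Define $\lambda(S_1,S)=\lambda_1+\lambda_2$, where
\[
\lambda_1=\sum_{y\in S_1}\#\{y'\notin S_1:0\le y'<y\},\qquad
\lambda_2=\sum_{y\in S_2}\#\{y'\notin S:0\le y'<y\}.
\]
Equivalently,
\begin{equation}\label{eq:lambda}
\lambda(S_1,S)=\Sigma S-\binom a2-\binom b2-\#\{(y,y')\in S_1\times S_2:y<y'\}.
\end{equation}
This is the dimension of the Schubert cell of two-step flags with degree sets $(S_1,S)$. By the inclusions among Schubert varieties, $\lambda(S_1,S)\le\lambda(S_1',S')$ whenever $S_1\le S_1'$ and $S\le S'$.

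\subsection{Inversions}\label{sec:inv}

A \emph{gap} of $T\subset\bC[t]$ is a non-negative integer outside $\deg T$. There are $\codim T$ gaps.

Let $T_1\subset\cdots\subset T_m$ be subspaces of finite codimension. Give an integer $y\ge0$ the \emph{color} $\min\{i:y\in\deg T_i\}$, or the color $m+1$ if $y$ is a gap of $T_m$. An \emph{inversion} is a pair $y<y'$ in which $y$ has strictly smaller color than $y'$. The number $\iota(T_1\subset\cdots\subset T_m)$ of inversions is finite. It does not change when all of the $T_i$ are multiplied by the same non-zero polynomial.

If $T'\subset T\subset T''$ have finite codimension, then degree defines a complete flag on $T''/T'$. The Schubert cell of $T/T'$ consists of the intermediate subspaces with the same degree set as $T$, and has codimension
\begin{equation}\label{eq:cell}
\#\{y<y':\ y\in\deg T\setminus\deg T',\ y'\in\deg T''\setminus\deg T\}.
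\end{equation}

\subsection{Push-forward formulas}\label{sec:push}

For a vector bundle $\cE$ with Chern roots $\varepsilon_i$, put $\chi_\cE(h)=\prod(h+\varepsilon_i)$. Let $u_1,\ldots,u_m$ be the Chern roots of the dual of the universal subbundle on $\Gr(m,\cE)$. A symmetric polynomial $F(u)$ pushes forward to
\begin{equation}\label{eq:gysin}
\frac1{m!}\,[u_1^{-1}\cdots u_m^{-1}]\ \frac{F(u)\prod_{i\ne j}(u_i-u_j)}{\prod_i\chi_\cE(u_i)},
\end{equation}
expanded at infinity; see, for example, \cite{DP}.

We also use two facts from \cite[Chapters I and VII]{ACGH}. The direct image of a normalized Poincar\'e bundle of large degree has total Chern class $\exp(-\theta)$. If $\zeta$ is the class of $p+C^{(k-1)}$ in the symmetric product $C^{(k)}$, then $\zeta^m$ pushes forward to $\Pic^k(C)$ as
\begin{equation}\label{eq:poincare}
\frac{\theta^{g-k+m}}{(g-k+m)!}=[\zeta^{k-g}]\ \zeta^m\exp(\theta/\zeta).
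\end{equation}

\section{Inverse collineations}\label{sec:inverse}

\subsection{Basic notions}

\begin{defn}
A \emph{secant series} $z=(M,D,U,W)$ of class $(d,k)$ on $C$ consists of a line bundle $M$ of degree $e$, an effective divisor $D$ of degree $k$ with defining section $\delta$, and subspaces
\[
U\subset H^0(M),\qquad \delta U\subset W\subset H^0(M(D))
\]
of dimensions $a$ and $a+b$. We write $L=M(D)$, and denote by $G$ the projective scheme of secant series.
\end{defn}

These are the inclusions of linear series of \cite[\S2.3]{CL3}. Base-points of $U$ always refer to sections of $M$.

\begin{defn}
An \emph{inverse collineation} over $z$ is a pair of non-zero linear maps $\psi_1:U\to V_1$ and $\psi:W\to V$, each up to scaling, such that
\[
\psi(\delta f)=\mu\,\psi_1(f)\qquad\text{for all }f\in U,
\]
for some $\mu\in\bC$, possibly zero. Let $Y\to G$ be the space of inverse collineations.
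\end{defn}

Let $\cU\subset\cW$ be the universal bundles. Then $Y$ is a projective bundle over $\bP\Hom(\cU,V_1)$, associated to an extension of $\cO(-1)$ by $\Hom(\cW/\cU,V)$. Its relative dimension over $G$ is $\alpha$.

Let $Y^\circ\subset Y$ be the open subscheme where $\psi$ is invertible and $U,W$ are base-point-free. Taking $\phi=\psi^{-1}$ identifies $Y^\circ$ with the scheme of non-degenerate maps $C\to X$ of class $(d,k)$.

\subsection{The incidence loci}

Let $\cX\to G$ be the bundle of pairs of lines $\ell_1\subset U^\vee$ and $\ell\subset W^\vee$ such that $\ell$ restricts into $\ell_1$. Its fibers are isomorphic to $X$. A point $p\in C$ gives evaluation functionals $\ev^U_p\in U^\vee$ and $\ev^W_p\in W^\vee$, defined up to scaling.

\begin{defn}
The incidence locus $I(p_i,x_i)\subset Y\times_G\cX$ is defined by
\begin{equation}\label{eq:inc}
\ev^U_{p_i},\ \xi_i\psi_1\in\ell_1,\qquad\qquad \ev^W_{p_i},\ \xi_i\psi\in\ell.
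\end{equation}
The scheme $\Sol$ of \emph{solutions} is the fiber product of the $I(p_i,x_i)$ over $Y$. A solution is \emph{degenerate} if $\psi$ is not invertible, or if some $p_i$ is a base-point of $W$.
\end{defn}

The scheme $\Sol$ is projective, and the degenerate solutions form a closed subset. The following will be proved in \S\ref{sec:trans}.

\begin{thm}\label{thm:trans}
Let $n\ge r+1$, let $(C,p_1,\ldots,p_n)$ and the $x_i$ be general, and suppose that
\begin{equation}\label{eq:ineq}
ae+bd+k\le r(n+g-1).
\end{equation}
Then there are no degenerate solutions. If \eqref{eq:ineq} is strict, there are no solutions at all.
\end{thm}

\begin{cor}\label{cor:sol}
In the setting of Theorem \ref{thm:main}, the scheme $\Sol$ lies over $Y^\circ$, is isomorphic to the scheme of maps with $f(p_i)=x_i$, and is finite.
\end{cor}

\begin{proof}
For any solution, $\psi$ is invertible and $\ev^W_{p_i}$ is a non-zero multiple of $\xi_i\psi$. Restricting to $\delta U$ shows that $p_i$ is not a base-point of $U$ either.

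Suppose that $U$ has a base-point $p$. Replacing $(M,D)$ by $(M(-p),D+p)$ gives a solution for which the left side of \eqref{eq:ineq} is smaller by $a-1>0$. If $U$ is base-point-free and $W$ has a base-point $p$, then $p\in D$, and replacing $D$ by $D-p$ lowers the left side by $b+1$. Both are excluded by Theorem \ref{thm:trans}, so $\Sol$ lies over $Y^\circ$.

Over $Y^\circ$, the conditions on $\xi_i\psi_1$ and $\xi_i\psi$ in \eqref{eq:inc} determine $(\ell_1,\ell)$, and the other two conditions say that $f(p_i)=x_i$. Every map through the $x_i$ is non-degenerate, since $n\ge r+1$. This gives the isomorphism. Finally, by the rigidity lemma, a complete connected family of maps all sending $p_1$ to $x_1$ is constant. As $\Sol$ is projective, it is finite.
\end{proof}

\subsection{The count}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $C\times\Pic^e(C)\times C^{(k)}$, let $\cM$ be a normalized Poincar\'e bundle and let $\cL$ be its twist by the universal divisor. Their restrictions $\cM_p,\cL_p$ to a point of $C$ have first Chern classes $0$ and $\zeta$. Let $\theta_1,\theta_2,\theta_3$ be the pullbacks of the theta class under the maps remembering $M,L,\cO(D)$.

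Choose an effective divisor $Z\subset C$ of large degree, disjoint from the $p_i$. Let $\cH_1\subset\cH_2$ be the direct images of $\cM(Z)$ and $\cL(Z)$. Let $F$ be the tower of Grassmannian bundles parametrizing $\cU\subset\cH_1$ and $\cW/\cU\subset\cH_2/\cU$. Then $G\subset F$ is cut out by the vanishing of $\cU\to\cM(Z)|_Z$, followed by that of $\cW/\cU\to\cL(Z)|_Z$.

The bundles $Y$ and $\cX$ extend over $F$. Let $\cE\subset\cW^\vee$ be the preimage of $\ell_1$, of rank $b+1$. The first two conditions in \eqref{eq:inc} are the vanishing of two sections of twists of $\cU^\vee/\ell_1$. Where they hold, the last two are the vanishing of two sections of twists of $\cE/\ell$.

Thus $\Sol$ is an iterated zero scheme of sections of vector bundles in a smooth projective variety. By \eqref{eq:dim}, the total rank equals the dimension of this variety. Since $\Sol$ is finite, its local equations form a regular sequence. Applying localized top Chern classes \cite[\S14.1]{Fu} successively, we see that its length is the integral of the product of the top Chern classes. We compute this integral in four steps.

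Let $u_i$ and $v_j$ be the Chern roots of $\cU^\vee$ and of $(\cW/\cU)^\vee\otimes\cL_p$. Let $h_1$ and $h_2+\zeta$ be the two hyperplane classes of $Y$, and let $\tau=c_1(\ell_1^\vee)$.

\emph{The fibers of $\cX$.} The bundle $\cE\otimes\cL_p$ has $\chi(h)=(h+\zeta-\tau)B(h)$. By the Porteous formula, the product of the top Chern classes of the last two conditions pushes forward from $\bP(\cE)$ to
\[
\frac{\chi(h_2)-\chi(0)}{h_2}=B(h_2)+(\zeta-\tau)B^\flat.
\]
In the same way, the product for the first two conditions pushes forward from $\bP(\cU^\vee)$ to $A^\flat$. Its product with $-\tau$ pushes forward to $A(0)$, because $-\tau\cdot c_{a-1}(\cU^\vee/\ell_1)=A(0)$. Hence each marked point contributes $\Phi$.

\emph{The fibers of $Y$.} The two projective bundles have $\chi(h_2+\zeta)=(h_2-h_1+\zeta)B(h_2)^{r+1}$ and $\chi(h_1)=A(h_1)^a$. So $\Phi^n$ pushes forward to $\Gamma_n$.

\emph{The fibers of $F$.} The equations of $G$ contribute $(\prod u_i\prod v_j)^{\deg Z}$. The bundles $\cH_1$ and $(\cH_2/\cU)\otimes\cL_p^{-1}$ have
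\[
\chi(u)=u^{e+1-g+\deg Z}\exp(-\theta_1/u),\qquad
\chi(v)=\frac{v^{d+1-g+\deg Z}\exp(-\theta_2/v)}{\prod_i(v-u_i-\zeta)}.
\]
By \eqref{eq:gysin}, the length of $\Sol$ is
\[
\frac1{a!\,b!}\Bigl[\prod u_i^{e-g}\prod v_j^{d-g}\Bigr]\int_{\Pic^e(C)\times C^{(k)}}\Delta\,\Gamma_n\exp(\sigma_1\theta_1+\sigma_2\theta_2).
\]

\emph{The base.} Apply \eqref{eq:poincare}, and then put $\sigma_3=\zeta^{-1}$ in the identity
\[
\int_{\Pic^e(C)\times\Pic^k(C)}\exp(\sigma_1\theta_1+\sigma_2\theta_2+\sigma_3\theta_3)=(\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3)^g.
\]
This identity is topological, so it suffices to check it for a product of elliptic curves, and hence for $g=1$. There $\theta_i^2=0$, and $\theta_i\theta_j=1$ for $i\ne j$.
\end{proof}

\section{Secants and cusps}\label{sec:cusps}

\subsection{Weights}

A secant series on $\bP^1$ is a triple $z=(\delta,U,W)$, consisting of a polynomial and two spaces of polynomials of degrees at most $k,e,d$. Define its \emph{weight} and \emph{height} by
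\begin{align*}
\wt(z)&=\lambda(\ord\delta U,\ord W)-(a-1)\ord\delta,\\
\hgt(z)&=\lambda(\deg\delta U,\deg W)-(a-1)\deg\delta.
\end{align*}
Both are non-negative. Let $z^*$ be the pullback of $z$ under $t\mapsto1/t$. Opposite Schubert cells have complementary dimensions in a flag variety, here of dimension $a(d+1-a)+b(d+1-a-b)$. Therefore
\begin{equation}\label{eq:dual}
\wt(z^*)+\hgt(z)=ae+bd+k+r-\alpha.
\end{equation}

A space $T$ of polynomials has a \emph{cusp} at $q$ if the elements vanishing to order at least $2$ at $q$ have codimension at most $1$ in $T$. This property passes to subspaces. We say that $z$ has a cusp at $q$ if both $U$ and $W$ do.

\begin{prop}\label{prop:cusps}
Let $\cB$ be a closed set of secant series on $\bP^1$. Suppose that, for general $q_1,\ldots,q_g\in\bA^1$, some member of $\cB$ has a cusp at every $q_j$. Then some member of $\cB$ has weight at least $rg$.
\end{prop}

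\subsection{Scales}

Let $K\supset\bC$ be an algebraically closed field with a valuation $\nu$, of any rank, which is trivial on $\bC$. Let $\kappa$ be the residue field.

For $c\in K^\times$ and $0\ne f\in K[t]$, let $f_c\in\kappa[t]$ be the reduction of a primitive scalar multiple of $f(ct)$. Its degree is the number of roots of $f$ with valuation $\ge\nu(c)$, and its order is the number with valuation $>\nu(c)$. For a finite-dimensional $T\subset K[t]$, the $f_c$ span a subspace $T_c\subset\kappa[t]$ of the same dimension. Every subspace of $T_c$ arises in this way from a subspace of $T$, and $(fT)_c=f_cT_c$.

\begin{lem}\label{lem:scale}
\leavevmode
\begin{enumerate}[(a)]
\item If $\nu(c)>\nu(c')$, then $\deg T_c\le\ord T_{c'}$.
\item Suppose that $T$ has cusps at distinct points $q_j\in K$. Then every subspace $T'\subset T_c$ of dimension $m\ge1$ satisfies
\begin{align*}
\Sigma\deg T'-\tbinom m2&\ge(m-1)\cdot\#\{j:\nu(q_j)\ge\nu(c)\},\\
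\Sigma\deg T'-\Sigma\ord T'&\ge(m-1)\cdot\#\{j:\nu(q_j)=\nu(c)\}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\ord T_{c'}$ has $m$ elements less than $y$. Choose an $m$-dimensional $T''\subset T$ such that $T''_{c'}$ has these orders. Every non-zero $f\in T''$ has $\deg f_c\le\ord f_{c'}<y$. So $\deg T_c$ has at least $m$ elements less than $y$.

(b) Lift $T'$ to a subspace of $T$. The Wronskian of the lift vanishes to order at least $m-1$ at every $q_j$. It reduces to the Wronskian of $T'$, which has degree $\Sigma\deg T'-\binom m2$ and order $\Sigma\ord T'-\binom m2$.
\end{proof}

The next lemma is a version of the inequality of Diaconis and Graham \cite{DG}, which bounds the number of inversions of a permutation by its total displacement.

\begin{lem}\label{lem:DG}
Let $W_1\subset W\subset\kappa[t]$ have dimensions $a$ and $r+1$, and let $m\ge1$. Suppose that $\Sigma\deg T-\Sigma\ord T\ge(\dim T-1)m$ for every subspace $T\subset W$. Then
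\[
\lambda(\deg W_1,\deg W)-\lambda(\ord W_1,\ord W)\ge(r-1)m+1.
\]
\end{lem}

\begin{proof}
Choose a basis $f_0,\ldots,f_r$ of $W$ with distinct degrees $d_i$ and distinct orders $o_i$. The torus scaling the $f_i$ preserves degree sets and order sets, and specializes $W_1$ to a coordinate subspace. Under specialization, degrees can only fall and orders can only rise. We may therefore assume that $W_1$ is spanned by some of the $f_i$.

Put $\epsilon_i=d_i-o_i-m$. Let $N$ be the number of pairs $(i,j)$ with $o_j<o_i$ and $d_i<d_j$. By \eqref{eq:lambda}, the difference in question is at least
\[
(r+1)m+\sum_i\epsilon_i-N.
\]
Consider such a pair. If $o_i+m\le d_j$, then $o_j<o_i\le o_j+\epsilon_j$. For a given $j$, there are at most $\max(\epsilon_j,0)$ pairs of this kind. Otherwise, $d_i<d_j<d_i-\epsilon_i$. This requires $\epsilon_i<0$, and for a given $i$ there are at most $-\epsilon_i-1$ such pairs. Hence
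\[
\sum_i\epsilon_i-N\ge\sum_{\epsilon_i<0}(2\epsilon_i+1).
\]
The hypothesis, applied to the span of the $f_i$ with $\epsilon_i<0$, gives $\sum_{\epsilon_i<0}\epsilon_i\ge-m$. So the right side is at least $1-2m$. This remains true for an empty sum, because $m\ge1$.
\end{proof}

\subsection{Colliding the cusps}

\begin{proof}[Proof of Proposition \ref{prop:cusps}]
We may assume $g\ge1$. Consider the tuples $(q_1,\ldots,q_g,t_1,\ldots,t_k)\in\bA^g\times(\bP^1)^k$, with the $q_j$ distinct, for which some member of $\cB$ has cusps at the $q_j$ and has $D=\sum t_i$. Let $Z$ be the closure of an irreducible component of this set that dominates $\bA^g$. Then $\dim Z\ge g$, and $Z\to\bA^g$ is proper and surjective.

Among the points of $Z$ over $0\in\bA^g$, choose one with the largest number $k_0$ of vanishing coordinates $t_i$, say $t_1,\ldots,t_{k_0}$. Let $R$ be the local ring of $Z$ at this point. The locus
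\[
Z\cap\{q_1=\cdots=q_g=t_1=\cdots=t_{k_0}=0\}
\]
is complete. By maximality, it lies in the affine variety $(\bP^1\setminus0)^{k-k_0}$, so it is finite. Hence the maximal ideal is the only prime of $R$ containing all of these functions.

Let $\mathfrak p_0\subset R$ be a minimal prime over $(t_1,\ldots,t_{k_0})$, so that $l=\dim R/\mathfrak p_0\ge g-k_0$. If $\mathfrak p_{i-1}$ is not maximal, choose $q_{j_i}\notin\mathfrak p_{i-1}$, and let $\mathfrak p_i$ be a minimal prime over $\mathfrak p_{i-1}+(q_{j_i})$. The dimension drops by exactly one at each step. We obtain a chain $\mathfrak p_0\subset\cdots\subset\mathfrak p_l$ ending at the maximal ideal.

Any finite chain of primes in a domain is the contraction of a chain of primes in a valuation ring of its fraction field \cite[\S19]{Gi}. Thus $K=\overline{\bC(Z)}$ has a valuation $\nu$, dominating $R$, with
\[
\nu(t_1),\ldots,\nu(t_{k_0})>\nu(q_{j_1})>\cdots>\nu(q_{j_l})>0.
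\]
The generic point of $Z$ comes from a $K$-point $(\delta,U,W)$ of $\cB$ with cusps at the $q_j\in K$.

List the distinct values of $\nu(q_j)$ that are smaller than all of $\nu(t_1),\ldots,\nu(t_{k_0})$ as $\nu(c_1)>\cdots>\nu(c_{l'})$. Then $l'\ge l\ge g-k_0$. Let $m_i\ge1$ be the number of $q_j$ of valuation $\nu(c_i)$, and let $m_0$ be the number of remaining $q_j$. Choose $c_0\in K^\times$ whose valuation is positive, exceeds every $\nu(c_i)$ with $i\ge1$, and is at most the valuations of $t_1,\ldots,t_{k_0}$ and of the remaining $q_j$.

Consider the degree sets of the flag $(\delta U)_{c_0}\subset W_{c_0}$. We have $\deg\delta_{c_0}\ge k_0$, so Lemma \ref{lem:scale}(b) for $U$ gives
\[
\lambda_1\ge ak_0+(a-1)m_0.
\]
Let $T'\subset W_{c_0}$ be the $b$-dimensional subspace with the lowest degrees. The number of gaps of $W_{c_0}$ below $y$ is non-decreasing in $y$, so
\[
\lambda_2\ge\Sigma\deg T'-\tbinom b2\ge(b-1)m_0.
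\]
Thus $\lambda\ge ak_0+(r-1)m_0$ at the scale $c_0$.

Now pass successively to the scales $c_1,\ldots,c_{l'},1$. By Lemma \ref{lem:scale}(a), the value of $\lambda$ on the order sets at each scale is at least its value on the degree sets at the previous one. By Lemmas \ref{lem:scale}(b) and \ref{lem:DG}, passing from orders to degrees at the scale $c_i$ increases $\lambda$ by at least $(r-1)m_i+1$.

The reduction $z$ at the scale $1$ is a $\kappa$-point of $\cB$ with $\ord\delta=k_0$. We conclude that
\[
\wt(z)\ge ak_0+(r-1)g+l'-(a-1)k_0\ge rg.
\]
The weight is constant on the strata of a finite stratification defined over $\bC$, so $\cB$ also has a $\bC$-point of this weight.
\end{proof}

\section{Transversality}\label{sec:zero}

\subsection{The Euclidean algorithm}

Let $P$ be a general monic polynomial of degree $m\ge1$, and let $R=\bC[t]/(P)\cong\bC^m$. We give $R$ the complete flag defined by degree. For a subspace $E\subset R$, let $\widetilde E\subset\bC[t]$ be its preimage. By \eqref{eq:cell}, the Schubert cell of $E$ has codimension $\iota(\widetilde E)$.

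By generic smoothness, each Grassmannian of $R$ has a dense, open, $R^\times$-invariant subset $\Gr^\circ$ in which the $R^\times$-orbits are transverse to all Schubert cells. The orbits have dimension at most $m-1$, so
\begin{equation}\label{eq:torus}
\iota(\widetilde E)\le m-1\qquad\text{for }E\in\Gr^\circ.
\end{equation}
We need to compare the Schubert cells of $E$ and $\delta E$.

\begin{lem}\label{lem:euclid}
Fix $k_1\ge0$, and consider the variety of pairs $(\delta,E)$, where $\delta$ is monic of degree $k_1$ and prime to $P$, and $E\in\Gr^\circ$. The locus on which $\widetilde E$ and $\widetilde{\delta E}$ have given degree sets has codimension at least $\iota(\delta\widetilde E\subset\widetilde{\delta E})$.
\end{lem}

\begin{proof}
Let $\omega$ be the number of pairs $y<y'$ in which $y\in\deg(\delta\widetilde E)$ and $y'$ is a gap of $\widetilde{\delta E}$. Then
\begin{equation}\label{eq:omega}
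\iota(\delta\widetilde E\subset\widetilde{\delta E})=\iota(\widetilde E)+\iota(\widetilde{\delta E})-\omega.
\end{equation}
For fixed $\delta$, our locus is open in an intersection of two Schubert cells. Under the trace pairing, the intersection of their conormal spaces at $E$ is
\[
\cN=\{\gamma\in\operatorname{End}_\bC(R):\ \im\gamma\subset E\subset\ker\gamma,\text{ and both }\gamma,\ \delta\gamma\delta^{-1}\text{ strictly lower degrees}\}.
\]
So the intersection has codimension at least $\iota(\widetilde E)+\iota(\widetilde{\delta E})-\dim\cN$ at $E$. We will bound $\dim\cN$.

Run the Euclidean algorithm on $\rho_{-1}=P$ and the remainder $\rho_0$ of $\delta$ modulo $P$:
\[
\rho_{j+1}=\rho_{j-1}-\varphi_j\rho_j,\qquad \beta_{j+1}=\beta_{j-1}-\varphi_j\beta_j,\qquad \beta_{-1}=0,\quad\beta_0=1.
\]
It ends with a non-zero constant $\rho_l$ and with $\rho_{l+1}=0$. The degrees $m_j=\deg\varphi_j\ge1$, for $0\le j\le l$, add up to $m$, and
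\[
\delta\beta_j\equiv\rho_j\pmod P,\qquad \deg\beta_j=m_0+\cdots+m_{j-1},\qquad \deg\rho_j=m_{j+1}+\cdots+m_l.
\]

\emph{Block decomposition.} Let $R_j$ be the span of the $t^i\beta_j$ with $0\le i<m_j$. These elements form a basis of $R$. They have distinct degrees, as do their images $t^i\rho_j$ under $\delta$. The two orderings of the basis agree within each block $R_j$, and order the blocks oppositely. Hence every $\gamma\in\cN$ is block diagonal. Each of its blocks has image in $\im\gamma$ and vanishes on $\ker\gamma$, so again lies in $\cN$. Therefore $\cN=\bigoplus_j\cN_j$, with $\cN_j\subset\operatorname{End}(R_j)$.

\emph{We claim that $\dim\cN_j\le m_j-1$.} Let $\langle f,f'\rangle$ be the coefficient of $t^{m-1}$ in the remainder of $\delta ff'$ modulo $P$. For $j\le j'$, the polynomial $t^{i+i'}\beta_j\rho_{j'}$ has degree $i+i'+m-(m_j+\cdots+m_{j'})$. It follows that distinct blocks are orthogonal. It also follows that $\langle t^i\beta_j,t^{i'}\beta_j\rangle$ is zero for $i+i'<m_j-1$ and non-zero for $i+i'=m_j-1$. So the degree-lowering operators on $R_j$ are those of the form
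\[
\gamma=\sum_{i+i'\le m_j-2}\gamma_{ii'}\,t^i\beta_j\,\langle t^{i'}\beta_j,\,\cdot\,\rangle.
\]
For $f\in R$, acting by multiplication, we get
\[
\operatorname{tr}(\gamma f)=\Bigl\langle\beta_j^2\sum\gamma_{ii'}t^{i+i'},\,f\Bigr\rangle.
\]
These functionals on $R$ lie in a space of dimension at most $m_j-1$. Since $E\in\Gr^\circ$, a non-zero conormal vector to the cell of $E$ cannot annihilate the tangent space to $R^\times E$. So $\gamma\in\cN_j$ is determined by its functional, which proves the claim.

\emph{If $k_1<m$, then also $\dim\cN_0\le\omega$.} In this case $\rho_0=\delta$, and $R_0$ consists of the polynomials of degree less than $m-k_1$. For $\gamma\in\cN_0$, regard $\delta\gamma\delta^{-1}$ as an operator on polynomials of degree less than $m$. It strictly lowers degrees, kills $\delta E$, and takes values in $\delta\widetilde E$. Such operators form a space of dimension $\omega$.

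\emph{Varying $\delta$.} Fix $m_0,\ldots,m_l$. The pair $(P,\rho_0)$ is determined by $\varphi_0,\ldots,\varphi_l$ and $\rho_l$, so with $P$ monic it depends on $m+l+1$ parameters. As $P$ is general, $\rho_0$ varies in dimension at most $l+1$, or at most $l$ if it is monic.

If $k_1\ge m$, then reduction modulo $P$ is a surjective affine-linear map on the space of monic $\delta$. The $\delta$ with the given $m_j$ thus have codimension at least
\[
m-l-1=\sum_{j\ge0}(m_j-1)\ge\dim\cN.
\]
If $k_1<m$, they have codimension at least
\[
k_1-l=\sum_{j\ge1}(m_j-1)\ge\dim\cN-\omega.
\]
In both cases, the lemma follows from \eqref{eq:omega}.
\end{proof}

\subsection{Solutions in genus zero}

\begin{prop}\label{prop:zero}
Fix any class $(d,k)$ and any $n\ge r+1$. Let $p_1,\ldots,p_n\in\bA^1$ and $\xi_1,\ldots,\xi_n\in V^\vee$ be general. Then the secant series $z$ of any solution on $\bP^1$ satisfies $\hgt(z)\ge rn-\alpha$. The inequality is strict if the solution is degenerate.
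\end{prop}

\begin{proof}
Put
\[
J=\{i:\xi_i\psi_1=0\},\qquad I=\{i:\xi_i\psi=0\},\qquad V'=V_1\cap\bigcap_{i\in J}\ker\xi_i,\qquad V''=\bigcap_{i\in I}\ker\xi_i.
\]
The non-zero maps $\psi_1,\psi$ take values in $V',V''$. Hence $\dim V'=a-|J|>0$ and $\dim V''=a+b-|I|>0$. From \eqref{eq:inc}, we retain only that there are scalars $c_i,c_i'$ with
\begin{equation}\label{eq:c}
\begin{aligned}
f(p_i)&=c_i\,\xi_i\psi_1(f)&&(f\in U,\ i\notin J),\\
f(p_i)&=c_i'\,\xi_i\psi(f)&&(f\in W,\ i\notin I).
\end{aligned}
\end{equation}
If $U$ has a base-point at $p_i$ with $i\in J$, we move the factor $t-p_i$ from $U$ to $\delta$. This lowers the height, and preserves $W$, $\psi$ and the form of \eqref{eq:c}. So we assume that there is no such base-point. Take $\delta$ monic, and write $k'=\deg\delta$.

\emph{Step 1: a bound in terms of inversions.} Define
\begin{align*}
\widehat U&=\{f\in\bC[t]:\text{for some }v\in V',\ f(p_i)=c_i\xi_i(v)\text{ for all }i\notin J\},\\
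\widehat W&=\{f\in\bC[t]:\text{for some }v\in V'',\ f(p_i)=c'_i\xi_i(v)\text{ for all }i\notin I\}.
\end{align*}
These contain $U$ and $W$, and have codimension at least $n-a$ and $n-a-b$, respectively.

Put $S_1=\deg\delta U$ and $S_2=\deg W\setminus S_1$. Call a pair $y<y'$ \emph{used} if $y\in S_1$ and $y'$ is a gap of $\delta\widehat U$, or if $y\in S_2$ and $y'$ is a gap of $\widehat W$. Let $\iota'$ be the number of used pairs. Counting only the gaps of $\delta\widehat U$ in $\lambda_1$, and only the gaps of $\widehat W$ in $\lambda_2$, we get
\begin{equation}\label{eq:basic}
\begin{aligned}
\hgt(z)&\ge k'+a\codim\widehat U+b\codim\widehat W-\iota'\\
&\ge rn-\alpha+(k'+n-1-\iota').
\end{aligned}
\end{equation}
Equality in the first line forces $S_1$ to consist of the $a$ smallest elements of $\deg\delta\widehat U$, and $S_2$ of the $b$ smallest elements of $\deg\widehat W\setminus S_1$.

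\emph{Step 2: the case $\mu=0$.} Let $N=\{i\notin J:c_i\ne0\}$. Divide $\widehat U$ by the factors $t-p_i$ with $c_i=0$. The result has the form $\widetilde E$, where $E\subset\bC^N$ is a torus translate of the image of $V'$ under $(\xi_i)_{i\in N}$. This image is a general subspace, so \eqref{eq:torus} gives $\iota(\widehat U)\le|N|-1$ if $N\ne\emptyset$. The same reasoning gives $\iota(\widehat W)\le n-|I|-1$.

As $\mu=0$, all of $\delta U$ vanishes at $p_i$ for $i\notin I$. Thus $\delta(p_i)=0$ for $i\in N\setminus I$, and $k'\ge|N|-|I|$. If $N\ne\emptyset$, then
\[
\iota'\le\iota(\widehat U)+\iota(\widehat W)\le k'+n-2.
\]
If $N=\emptyset$, then $\iota(\widehat U)=0$ and $\iota'\le n-1$, while $\codim\widehat U=n-|J|>n-a$. In both cases \eqref{eq:basic} gives $\hgt(z)>rn-\alpha$.

\emph{Step 3: the case $\mu\ne0$.} Rescale so that $\mu=1$. Then $I\subset J$ and $V'\subset V''$. Moreover $c_i'=\delta(p_i)c_i$ for $i\notin J$, and $\delta(p_i)=0$ for $i\in J\setminus I$. Put
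\[
N_1=\{i\notin J:c_i'\ne0\},\quad N_2=\{i\notin J:c_i\ne0,\ c_i'=0\},\quad N_3=\{i\in J\setminus I:c_i'\ne0\}.
\]
Write $\delta=\delta_1\prod_{i\in N_2\cup(J\setminus I)}(t-p_i)$. Then $\delta_1$ is prime to $P=\prod_{i\in N_1}(t-p_i)$, and has degree $k_1\le k'-|N_2|-|N_3|$.

Define $T$ as $\widehat U$ was defined, but omitting the conditions for $i\in N_2$. Define $T'$ as $\widehat W$ was defined, but allowing only $v\in V'$. We obtain a chain
\begin{equation}\label{eq:chain}
\delta\widehat U\subset\delta T\subset T'\subset\widehat W.
\end{equation}
Let $\iota$ be its number of inversions. Every used pair is an inversion, so $\iota'\le\iota$. If $N_1,N_2,N_3$ are all empty, then \eqref{eq:chain} is a chain of ideals and $\iota=0$. Otherwise, we claim that
\begin{equation}\label{eq:claim}
\iota\le k'+|N_1|-1.
\end{equation}

Let $E_1,E_2,E_3$ be the images of $V',V',V''$ in $\bC^{N_1},\bC^{N_1\cup N_2},\bC^{N_1\cup N_3}$, respectively, under the $\xi_i$. They satisfy
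\[
E_2\subset E_1\oplus\bC^{N_2},\qquad E_1\oplus0\subset E_3.
\]
Triples with these dimensions and inclusions form a tower $\Xi$ of Grassmannian bundles, and ours is a general point of $\Xi$. Indeed, the restrictions $\xi_i|_{V''}$ with $i\notin I$ are general, subject only to vanishing on $V'$ for $i\in J$. To see this, start from any general such collection on a pair $V'\subset V''$. Choose a general intermediate subspace of dimension $a-|I|$, and recover $V_1\subset V$ by adding a summand $\bC^I$ to it and to $V''$.

Let $\Pi$ parametrize the non-zero scalars $(c_i)_{i\in N_1\cup N_2}$ and $(c_i')_{i\in N_3}$, together with the monic polynomial $\delta_1$ prime to $P$. Then $\dim\Pi\le k'+|N_1|$. Every point of $\Pi\times\Xi$ defines a chain \eqref{eq:chain}. Let $\Omega\subset\Pi\times\Xi$ be the locus where $E_1\in\Gr^\circ$ and the four degree sets are the same as ours.

Up to a common factor, the pair $\delta T\subset T'$ is $\delta_1\widetilde E\subset\widetilde{\delta_1E}$, where $E$ is the translate of $E_1$ by a torus element depending only on the $c_i$. By Lemma \ref{lem:euclid}, prescribing its degree sets imposes at least $\iota(\delta T\subset T')$ conditions on $(\delta_1,E_1)$. (If $N_1=\emptyset$, this number is zero.) This accounts for all inversions of \eqref{eq:chain} except those with colors $(1,2)$ or $(4,5)$. By \eqref{eq:cell}, these two remaining kinds count the codimensions of the Schubert conditions imposed on $E_2$ and on $E_3$. So $\codim\Omega\ge\iota$.

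Only finitely many loci $\Omega$ can occur for the given class, and our triple is general, so $\Omega$ dominates $\Xi$. Its non-empty fibers have positive dimension, since all of the $c_i,c_i'$ can be scaled simultaneously. Hence $\iota\le\dim\Pi-1$, which proves \eqref{eq:claim}.

By \eqref{eq:basic}, we now have $\hgt(z)\ge rn-\alpha$, with strict inequality unless $|N_1|=n$.

\emph{Step 4: the case of equality.} Suppose that $\hgt(z)=rn-\alpha$. We show that the solution is not degenerate. We have $\mu\ne0$ and $|N_1|=n$. So $I=J=\emptyset$, no $p_i$ is a base-point of $W$, and $\dim\widehat W/T'=b$. Both inequalities in \eqref{eq:basic} are equalities, and every inversion of \eqref{eq:chain} is used.

A pair $y<y'$ with $y\in\deg T'\setminus S_1$ and $y'\in\deg\widehat W\setminus\deg T'$ would be an unused inversion. So the $b$ smallest elements of $\deg\widehat W\setminus S_1$ are those outside $\deg T'$. That is, $S_2=\deg\widehat W\setminus\deg T'$, and hence $W\cap T'=\delta U$.

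An element of $\ker\psi$ vanishes at every $p_i$, so it lies in $W\cap T'$. It therefore equals $\delta f$ with $f\in\ker\psi_1$, and $f$ too vanishes at every $p_i$. But $\deg U$ consists of the $a$ smallest elements of $\deg\widehat U$, all of which are less than $n$. So $f=0$, and $\psi$ is invertible.
\end{proof}

\subsection{Degeneration to genus zero}\label{sec:trans}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Call a solution \emph{bad} if it is degenerate, or if \eqref{eq:ineq} is strict. Suppose that bad solutions exist for general data. By properness, they then exist for every smooth pointed curve of genus $g$, over any algebraically closed extension of $\bC$, and for all $x_i\notin\bP^s$.

Fix $p_i\in\bA^1$ and $\xi_i$ as in Proposition \ref{prop:zero}. Attach elliptic tails to $\bP^1$ at general points $q_1,\ldots,q_g$, and smooth the resulting pointed curve over a discrete valuation ring. After a finite base change, the generic fiber carries a bad solution. Resolve the total space by inserting chains of rational curves at the nodes.

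Extend $M$ and $L$ so that they have degree zero on every component of the special fiber other than the original $\bP^1$. On the special fiber, a section of $M$, $L$ or $L\otimes M^{-1}$ is then determined by its restriction to $\bP^1$. Scale $\delta$ so that it is regular and non-zero on the special fiber, and take the lattices of regular sections in $U$ and $W$. They restrict to a secant series $z$ on $\bP^1$. Multiplication by $\delta$ remains injective there, so the projective bundles $Y$ and $\cX$ extend over the valuation ring. Our solution therefore specializes to a bad solution over $z$.

The series $z$ has a cusp at each $q_j$. Indeed, a linear series of degree $m$ on an elliptic curve cannot have both $m-1$ and $m$ as vanishing orders at a point. By the compatibility inequalities for limit linear series \cite[\S2]{EH2}, the second smallest vanishing orders of $U$ and $W$ at $q_j$ are thus at least $2$.

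Let $\cB$ be the closed set of all $z^*$, where $z$ underlies a bad solution on $(\bP^1,p_1,\ldots,p_n)$. We have shown that $\cB$ satisfies the hypothesis of Proposition \ref{prop:cusps}. So some bad solution has $\wt(z^*)\ge rg$. By \eqref{eq:dual} and \eqref{eq:ineq}, it has $\hgt(z)\le rn-\alpha$, with strict inequality if \eqref{eq:ineq} is strict. This contradicts Proposition \ref{prop:zero}.
\end{proof}

\section{Complete quasimaps}\label{sec:cq}

\subsection{The inversion map}

We recall the construction of \cite[\S2]{CL3} in our notation. Choose a splitting $V=V_1\oplus V_2$. A point of the space $Q^+\to G$ of \emph{augmented quasimaps} consists of a non-zero map $\phi_1:V_1\to U$ and a non-zero pair $(\epsilon,\phi_2)\in\bC\oplus\Hom(V_2,W)$, up to the natural action of $(\bC^\times)^2$. The associated collineation is
\[
\phi=\epsilon\delta\phi_1\oplus\phi_2:V\to W.
\]
The \emph{bi-rank} is the pair of ranks of $\phi_1$ and of $\delta\phi_1\oplus\phi_2$; it does not depend on $\epsilon$. The space $\widetilde Q$ is obtained from $Q^+$ by blowing up the proper transforms of the loci of bi-rank at most a given pair, smaller loci first. The order in which incomparable loci are blown up will play no role.

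The integral in Conjecture \ref{conj} is the intersection number of the loci $\Inc(p_i,x_i)$. In every case below, these loci meet inside the smooth locus.

The assignment $(\phi_1,\phi)\mapsto(\phi_1^{-1},\phi^{-1})$ defines the \emph{inversion map} $\widetilde Q\dashrightarrow Y$. It is the identity on the scheme $Y^\circ$ of non-degenerate maps.

\begin{prop}\label{prop:dominate}
Let $Q'$ be a projective scheme containing $Y^\circ$ as an open subscheme, such that the identity of $Y^\circ$ extends to a morphism $Q'\to Y$. In the setting of Theorem \ref{thm:main}, the closures $\Inc(p_i,x_i)\subset Q'$ meet only in $Y^\circ$. Their intersection number is $\Tev^X_{g,n,(d,k)}$ whenever the latter is defined.
\end{prop}

\begin{proof}
A section of a separated morphism is closed. So, within the closure of $Y^\circ$ in $Q'$, the preimage of $Y^\circ\subset Y$ is $Y^\circ$ itself. Each $\Inc(p_i,x_i)$ maps into the image of $I(p_i,x_i)$ in $Y$, which is closed. Corollary \ref{cor:sol} now gives the first statement.

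If the Tevelev degree is defined, then evaluation $Y^\circ\to X^n$ is unramified at the points of intersection. As $Y^\circ$ has dimension at least $rn$ everywhere, evaluation is \'etale there, and the intersection is transverse.
\end{proof}

This proves Theorem \ref{thm:conj}(c).

\begin{proof}[Proof of Theorem \ref{thm:conj}(a)]
Let $s=0$. For a square matrix, let $\mathfrak a(\cdot)$ denote the ideal generated by the entries of its adjugate. By Proposition \ref{prop:dominate}, it suffices to show that $\mathfrak a(\phi_1)$ and $\mathfrak a(\phi)$ become invertible on $\widetilde Q$. The construction is locally trivial over $G$, so we may work in a fiber, and on the $(\bC^\times)^2$-torsor above it.

There $\phi=(\epsilon\phi_1\,|\,w)$. Here $\phi_1\ne0$ is an $m\times m$ matrix with $m=r$, padded with a zero last row, and $w$ is a column with $(\epsilon,w)\ne0$. We argue by induction on $m$. First,
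\begin{equation}\label{eq:adj}
\mathfrak a(\epsilon\phi_1\,|\,w)=\epsilon^{m-1}\,\mathfrak a(\phi_1\,|\,w).
\end{equation}
Indeed, let $\mathfrak b$ be generated by the $m\times m$ minors of $(\phi_1\,|\,w)$ that use the last column. The left side is $\epsilon^{m-1}(\mathfrak b+(\epsilon\det\phi_1))$. By Cramer's rule, $\mathfrak b$ contains the entries of $w\det\phi_1$. Since $(\epsilon,w)\ne0$, the ideal $\mathfrak b+(\epsilon\det\phi_1)$ contains $\det\phi_1$, which gives \eqref{eq:adj}.

It remains to treat $\mathfrak a(\phi_1)$ and $\mathfrak a(\phi_1\,|\,w)$. For $m=1$, both are the unit ideal. For $m>1$, some entry of $\phi_1$ is locally a unit, and we split it off by row and column operations. This leaves a matrix of the same shape, of size one less, whose entries are part of a system of coordinates. It has the same two ideals, and its bi-rank is smaller by $(1,1)$.

The next two centers are the zero locus of this matrix, and then the proper transform of the zero locus of its first $m-1$ columns. After these blow-ups, the matrix is $\epsilon''(\epsilon'\phi_1'\,|\,w')$, with $\phi_1'\ne0$ and $(\epsilon',w')\ne0$. The proper transforms of the remaining centers are the bi-rank loci of $(\phi_1'\,|\,w')$. Up to a smooth factor, this is the original situation with $m-1$ in place of $m$.
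\end{proof}

\subsection{The blow-up of $\bP^3$ along a line}

\begin{proof}[Proof of Theorem \ref{thm:conj}(b)]
Here $a=b=2$ and $(g,n,d,k,e)=(2,5,5,2,3)$. Equation \eqref{eq:dim} holds, and the Tevelev degree is defined since $n\ge g+1$. By Riemann--Roch, $U=H^0(M)$ and $W=H^0(L)$, so $G=\Pic^3(C)\times C^{(2)}$. On $C^{(2)}$, we have $\zeta^2=1$ and $\zeta\theta=\theta^2=2$.

\emph{The Tevelev degree.} By \S\ref{sec:count}, it equals $\int_Y\Phi^5$. The classes $A^\flat=h_1+\theta_1$ and $A(0)=\theta_1^2/2$ are pulled back from the fivefold $\bP\Hom(\cU,V_1)$ over $\Pic^3(C)$. So the only surviving term of $\Phi^5$ is $(A^\flat)^5(B(h_2)+\zeta B^\flat)^5$. On the fivefold,
\[
\int(h_1+\theta_1)^5=\int_{\Pic^3(C)}(2-10+10)\,\theta_1^2=4.
\]
Over a point of the fivefold, we have
\[
(1+v_1)(1+v_2)=\frac{\exp(\theta)}{(1+\zeta)^2}=1+(\theta-2\zeta)
\]
on $C^{(2)}$. Thus $B(h_2)=h_2(h_2+\theta-2\zeta)$ and $B(h_2)+\zeta B^\flat=(h_2+\zeta)(h_2+\theta-2\zeta)$. The integral over the fiber is
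\[
\int_{C^{(2)}}[h_2^{-1}]\frac{(h_2+\zeta)^4(h_2+\theta-2\zeta)}{h_2^4}=6\zeta^2+4\zeta(\theta-2\zeta)=6.
\]
The Tevelev degree is $4\cdot6=24$.

\emph{The intersection on $\widetilde Q$.} A point of the smooth variety $Q^+$ is given by $f_1,f_2\in H^0(M)$, by $f_3,f_4\in H^0(L)$, and by $\epsilon$. Write $x_i=[1:x_{i2}:x_{i3}:x_{i4}]$. The image of $\Inc(p_i,x_i)$ in $Q^+$ lies in the subscheme $Z_i$ defined by
\[
f_2(p_i)=x_{i2}f_1(p_i),\qquad f_j(p_i)=x_{ij}\,\epsilon\,\delta(p_i)f_1(p_i)\quad(j=3,4).
\]
Consider any point of $Z_1\cap\cdots\cap Z_5$.

The sections $f_1,f_2$ span a base-point-free pencil. If they were dependent, a non-zero section of $M$ would vanish at four of the $p_i$. If they were independent with a base-point, the hyperelliptic pencil would take four general values at the $p_i$. In particular, $f_1(p_i)\ne0$ for all $i$.

Next, $f_3$ and $f_4$ do not both lie in $\delta U$. Suppose that $f_j=\delta(cf_1+c'f_2)$. Then $c+c'x_{i2}=\epsilon x_{ij}$ for the three or more $i$ with $p_i\notin D$, which forces $c=c'=\epsilon=0$. This cannot happen for both values of $j$, since $(\epsilon,f_3,f_4)\ne0$.

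So $\bigcap Z_i$ lies in the open set where the bi-rank is $(2,3)$ or $(2,4)$. There, the locus of bi-rank $(2,3)$ is a smooth divisor, and so $\widetilde Q\to Q^+$ is an isomorphism.

Near $\bigcap Z_i$, each $Z_i$ is smooth of codimension $3$, because $M$ and $L$ are base-point-free. Moreover $H^1(M(-p_i))=0$, so the sections of $L$ vanishing at $p_i$ surject onto $W/\delta U$. Hence a general nearby point of $Z_i$ has $\epsilon\ne0$, and has $f_3,f_4$ spanning $W/\delta U=H^0(L|_D)$. Such a point is a non-degenerate map sending $p_i$ to $x_i$. Therefore $Z_i=\Inc(p_i,x_i)$ near $\bigcap Z_i$, and
\[
\int_{\widetilde Q}[\Inc(p,x)]^5=\int_{Q^+}[Z_1]\cdots[Z_5],
\]
where $[Z_i]$ denotes the product of the first Chern classes of the three equations.

The five equations on $(f_1,f_2)$ are hyperplane sections of $\bP(\cU^{\oplus2})$ over $\Pic^3(C)$, and contribute $\int\exp(2\theta_1)=4$. The fiber of $Q^+$ over a point of this space is the projectivization of $(\cO\oplus\cW^{\oplus2})\otimes\cL_p^{-1}$ over $C^{(2)}$. The other ten equations are hyperplane sections of it, and contribute the Segre number
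\[
\int_{C^{(2)}}\frac{\exp(2\theta)}{1-\zeta}=\zeta^2+2\zeta\theta+2\theta^2=9.
\]
The intersection number is $4\cdot9=36$.
\end{proof}

The excess is visible directly. For each pencil $(f_1,f_2)$ as above, the intersection $\bigcap Z_i$ contains the line on which $L=\cO(p_1+\cdots+p_5)$, $\epsilon=0$, and $f_3,f_4$ vanish at all five points. The bi-rank along this line is $(2,3)$, so the blow-ups defining $\widetilde Q$ leave it untouched.

\end{document}
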